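\documentclass[aps,prd,amsmath,amssymb,preprint]{revtex4}
\usepackage{bm}
\newcommand{\eq}[1]{(\ref{#1})}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}
\title{Ultra-high energy collision and ejection of neutral particles in a complete spacetime of arbitrarily small compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a spherical system of neutral collisionless particles, made of an extended cloud and a beam focused on its center. The self-gravity of both is treated exactly. All particles come in from infinity more slowly than a prescribed speed, and all return to infinity. The spacetime is regular and causally geodesically complete, and its compactness $2m/r$ stays below a prescribed small number $z$. We prove that two particles of the beam nevertheless meet with a center of mass energy above $2m_0R^{(1-\alpha)z/2}$. Here $m_0$ is the particle mass, $\alpha>0$ is as small as we wish, and $R$, the ratio of the outer to the inner radius of the cloud, is arbitrarily large. The beam then escapes with a Lorentz factor which also grows as a power of $R$. An upper bound shows that the exponent $z/2$ is optimal to leading order for infall through slowly moving matter. Thus ultra-high energy collision requires no charge, no thin shell, and no geometry close to that of a black hole.
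\end{abstract}

\maketitle

\section{Introduction}

Ba\~nados, Silk and West found that test particles falling toward an extreme Kerr black hole can collide with unbounded center of mass energy~\cite{BSW}. In the analogous collision of spherical shells around a charged black hole, self-gravity makes the observable energy finite~\cite{KNT}. Large energies also occur near an almost extreme naked singularity~\cite{PJKN}. Patil and Joshi then obtained them for test particles in a regular spacetime which is on the verge of having an extreme horizon~\cite{PJ}.

Nakao, Kimura, Patil and Joshi (NKPJ) gave an example in which self-gravity is included and neither a black hole nor a naked singularity is present~\cite{NKPJ}. An over-charged thin shell bounces and meets a second shell, and the constituent particles of the two shells collide with arbitrarily large energy. This example has several limitations. The charge of the inner shell must be almost equal to its mass, to about one part in $10^{38}$ if protons are to reach the Planck energy. The collision takes place close to the would-be horizon. The curvature is singular on the shells. Finally, the evolution is followed only up to the collision, so that a later black hole or singularity is not excluded.

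Subsequent work has kept the nearly extreme geometry. Zaslavskii identified the approach to an extreme horizon as the common ingredient of these examples~\cite{Zas}. Kokubu removed the need to time the collision by confining two shells, but around an almost extreme naked singularity~\cite{Kokubu}. Unbounded energy of escaping particles was obtained by collisions in the slightly over-spinning Kerr geometry~\cite{PHNJK}. Kehle and Unger constructed smooth, complete solutions in which charged collisionless matter bounces arbitrarily close to extremality~\cite{KU}.

Two other known effects suggest a different route. First, static star clusters whose density behaves as $r^{-2}$ over many decades of radius have arbitrarily large central redshift~\cite{BKZ,RST,HLR}. A test particle gains a large energy by falling into such a cluster. However, the cluster has to exist from the beginning, and the particle loses the gain on its way out. Second, a particle keeps part of its gain if the potential well decays while it is inside. This is the Rees--Sciama effect~\cite{RS}; see Ref.~\cite{Koga} for a covariant treatment. It ejects matter in cold collapse~\cite{JMS} and in the crossing of gravitating shells, where speeds of a fraction of that of light were found~\cite{BBB}.

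In this paper we combine these two effects in solutions of the Einstein--Vlasov system. A slow cloud arrives from infinity, briefly takes the profile $\rho\propto r^{-2}$, and disperses. A beam passes through its center during this time. We prove the following statement. Let $0<V\le1/2$ and $0<\alpha<1$. There is a $\beta>0$ such that, for every sufficiently small $z>0$ and then every sufficiently large $R$, there are smooth, compactly supported, asymptotically flat data whose solution has these properties.
\begin{enumerate}
\item[(I)] It is causally geodesically complete to the past and to the future, and $2m/r<z$ everywhere.
\item[(II)] Every particle comes from infinity with a speed below $V$, and returns to infinity.
\item[(III)] At $t=0$ the cloud lies in $1\le r\le R+1$ and the beam in $r<1/2$. The maximum of $2m/r$ in the beam is bounded below by a positive number independent of $R$. The beam contains pairs of particles at the same event whose center of mass energy is
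\begin{equation}
E_{\rm cm}>2m_0\,R^{(1-\alpha)z/2}. \label{main1}
\end{equation}
\item[(IV)] Every particle of the beam reaches infinity with a Lorentz factor
\begin{equation}
\gamma_\infty>R^{\beta z}. \label{main2}
\end{equation}
\end{enumerate}
The known global existence theorems for small data~\cite{RR} and for outgoing matter~\cite{AKR1,And12} do not cover these data. What is small here is the scale invariant ratio $m/r$, in the spirit of the scalar field solutions of Ref.~\cite{LOY}, while the central redshift is unbounded. We control the evolution by a minimum principle for the radial velocity, which needs no bound on the density.

The plan is as follows. Section~II gives the equations of motion, the initial data and the domains in which the particles move. In Sec.~III we derive the energies of collision and ejection, and an upper bound. Section~IV discusses the result. The longer estimates are in the appendices. We set $G=c=1$.

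\section{Equation of motion for collisionless particles}

We write the metric as
\begin{equation}
g=-e^{2\mu}dt^2+e^{2\lambda}dr^2+r^2d\Omega^2,\qquad e^{-2\lambda}=1-\frac{2m}{r}, \label{metric}
\end{equation}
with $m(t,0)=0$ and $\mu(t,\infty)=0$. Let $\bm u$ be the spatial part of the 4-velocity of a particle in the orthonormal frame of the observers at rest. Its radial component is $w$, and $L=r^2(|\bm u|^2-w^2)$ is conserved. The Lorentz factor, the radial velocity and the radial rapidity are
\[
\gamma=\sqrt{1+w^2+L/r^2},\qquad v=w/\gamma,\qquad \eta=\artanh v .
\]
The distribution function $f(t,r,w,L)\ge0$ is constant along geodesics. By a particle we mean a geodesic in the support of $f$. With $\langle h\rangle=\int h\,\gamma f\,d^3u$ and $d^3u=\pi\,dw\,dL/r^2$, the energy density, energy flux and radial pressure are $\rho=\langle1\rangle$, $j=\langle v\rangle$ and $p=\langle v^2\rangle$. The tangential pressure obeys $0\le p_T\le\rho/2$. The Einstein equations give~\cite{RR,LRR}
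\begin{gather}
m'=4\pi r^2\rho,\qquad \dot m=-4\pi r^2e^{\mu-\lambda}j,\qquad
\mu'=e^{2\lambda}\Big(\frac{m}{r^2}+4\pi rp\Big), \label{field}\\
\partial_r(e^{\mu-\lambda}\mu')-\partial_t(e^{\lambda-\mu}\dot\lambda)=e^{\mu+\lambda}{\cal K},\qquad
{\cal K}=8\pi p_T+4\pi(\rho-p)-\frac{2m}{r^3}, \label{tangential}
\end{gather}
where a prime is $\partial_r$ and a dot is $\partial_t$.

We use one theorem, due to Rein and Rendall~\cite{RR}. Nonnegative, spherically symmetric, compactly supported $C^1$ data with $2m<r$ have a unique classical solution on a maximal interval of $t$. If $|\bm u|$ is bounded on the support of $f$ toward the future (past), this interval is unbounded toward the future (past).

Along a geodesic we introduce the parameter $s$ by $ds=e^{\mu-\lambda}dt$. Then
\begin{equation}
\frac{dr}{ds}=v,\qquad \frac{dw}{ds}=\frac{L}{r^3\gamma}-\gamma F,\qquad
F\equiv e^{2\lambda}\Big[\frac{m}{r^2}+4\pi r(p-jv)\Big]. \label{eom}
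\end{equation}
Equations \eq{field} and \eq{eom} imply
\begin{equation}
\frac{d\ln\gamma}{ds}=-vF,\qquad \frac{d\eta}{ds}=\frac{L}{r(r^2+L)}-F,\qquad
\frac{dm}{ds}=4\pi r^2(\rho v-j). \label{eom2}
\end{equation}

\subsection{Bounds on the velocity of outgoing particles}

For $Q\equiv e^{-2\lambda}w^2+L/r^2$ we find
\begin{equation}
\frac{dQ}{ds}=-2v\Big\{\frac{2mL}{r^4}+\gamma^2\Big[(1-v^2)\frac{m}{r^2}+4\pi r(p-2jv+\rho v^2)\Big]\Big\}. \label{Q}
\end{equation}
If $\bar v$ denotes the velocity over which we average, $p-2jv+\rho v^2=\langle(\bar v-v)^2\rangle\ge0$. The sign of this term was exploited in Ref.~\cite{AKR2}. Hence $Q$ does not increase while a particle moves outward. Since $Q\le|\bm u|^2\le e^{2\lambda}Q$, this bounds the speed from above.

For a bound from below, fix $0<v_0<1$ and define
\[
\Phi_{v_0}=\eta-\frac{2m}{v_0r}.
\]
Consider an event with $e^{2\lambda}\le2$, and suppose that the particle with the smallest $v$ at this event has $v\ge v_0$ and $L>0$. For this particle $N\equiv j-\rho v=\langle\bar v-v\rangle\ge0$ and $p-jv=\langle\bar v(\bar v-v)\rangle\le N$. Equation \eq{eom2} then gives
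\begin{equation}
\frac{d\Phi_{v_0}}{ds}\ge\frac{L}{r(r^2+L)}-2\Big(\frac{m}{r^2}+4\pi rN\Big)+\frac{2}{v_0}\Big(\frac{vm}{r^2}+4\pi rN\Big)>0. \label{minp}
\end{equation}

This yields the following \emph{minimum principle}. Let $D$ be a closed domain in $t\ge0$ on which $e^{2\lambda}\le2$ and which contains no particle at $t=0$. Assume that all particles have $L>0$, and let $\eta_*\ge\artanh v_0$. If every particle on the boundary of $D$ has $\Phi_{v_0}>\eta_*$, then so does every particle in $D$. Indeed, the support of $f$ is compact, so otherwise there is a first time at which some particle in the interior has $\Phi_{v_0}=\eta_*$. Since $\Phi_{v_0}-\eta$ depends only on the event, this particle has the smallest $v$ at its event, and $v\ge v_0$. By Eq.~\eq{minp} it had $\Phi_{v_0}<\eta_*$ slightly earlier, which is a contradiction.

\subsection{The initial data}

Hereafter $C$ and $O(\cdot)$ involve only numerical constants, and $C_V$ is a constant depending only on $V$. We introduce
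\[
K=10^6,\qquad a=\frac{V}{5K},\qquad k=\theta a,\qquad \delta=\Big(1-\frac\alpha4\Big)\frac z2 ,
\]
and choose the parameters in this order:
\begin{itemize}
\item $\theta\le1/25$, so small that the terms $C\theta^2$ below are at most $\min(\alpha/4,1/20)$;
\item $b$, small in terms of $V$;
\item $z$, and hence $\delta$, small in terms of $V$ and $\theta$;
\item $\epsilon$, small in terms of $V$, $\theta$, $b$ and $\delta$;
\item $R$, large in terms of all of these.
\end{itemize}
It is essential that no smallness condition involves $R$. A last parameter $P\ge1$ is fixed in Sec.~III\,A.

At $t=0$ we take $f=f_{\rm c}+f_{\rm b}$, where the cloud and the beam are
\begin{equation}
f_{\rm c}=\frac{\delta\,\chi(r)\,\varphi(\bm u)}{4\pi r^2\gamma},\qquad
f_{\rm b}=\frac{\epsilon}{P^4}\,\psi(r,\bm u/P). \label{data}
\end{equation}
The functions $\chi$, $\varphi$ and $\psi$ are smooth, nonnegative and invariant under rotations about the radial direction. The cutoff $\chi\le1$ equals $1$ on $[2,R]$ and vanishes outside $[1,R+1]$. The function $\varphi$ satisfies $\int\varphi\,d^3u=1$ and $\varphi\le5/(\theta k^3)$, and is supported in
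\[
\theta k/20\le w\le\theta k/10,\qquad k\le\sqrt L/r\le2k .
\]
Thus the cloud has the density $\delta\chi/(4\pi r^2)$, and its particles move almost tangentially, with a slight outward drift. The function $\psi\le1$ depends only on $b$. It is chosen so that $f_{\rm b}$ is supported in
\[
b\le r\le2b,\qquad P\le|\bm u|\le(1+b)P,\qquad |w|\le|\bm u|/2,
\]
and is positive at some point with $w=0$. The subscripts c and b will also label the contributions of the two components to $\rho$, $j$ and $p$.

\subsection{The allowed domain for the motion of the particles}

The equations are invariant under $(t,w)\to(-t,-w)$. It is therefore enough to describe $t\ge0$, both for the data \eq{data} and for their time reverse. Define a curve $r=\sigma(t)$ by
\[
\sigma(0)=0,\qquad \frac{d\sigma}{d|t|}=a\,e^{\mu(t,\sigma)} .
\]
It divides the spacetime into the domains $D_1$: $r\le\sigma$ and $D_2$: $r\ge\sigma$. The part of $D_2$ with $r\ge2R$ is called $D_3$. Suppose that on an interval $0\le t<t_*$
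\begin{equation}
v\ge V/3\quad\text{for every beam particle with }1/2\le r\le2R. \label{H}
\end{equation}
In Appendices~\ref{app:cloud} and \ref{app:beam} we derive the following consequences on this interval.

(a) Everywhere, $m\le(1+C\theta^2)\delta r<zr/2$ and $4\pi r^2\rho_{\rm b}\le C\epsilon$. In $D_2$,
\begin{equation}
4\pi r^2\rho\le C\delta,\qquad \Big|m-\delta\int_0^r\chi\,dx\Big|\le C\theta^2\delta r . \label{D2}
\end{equation}

(b) A cloud particle has $|\bm u|\le3k$. It stays within $10\%$ of its initial radius until it enters $D_1$. Afterwards it remains in $D_1$ and has $v>\theta k/4$.

(c) A beam particle has $\gamma\le2P$, $L\le9b^2P^2$ and $r>K\sigma$. It crosses $r=1/2$ once, with $v>1/2$, and up to that moment $\gamma$ changes by a factor $1+O(b)$. For $1/2\le r\le2R$,
\begin{equation}
\gamma\ge\tfrac12Pr^{-1/4},\qquad 0\le1-\gamma^{-2}-v^2=\frac{L}{r^2\gamma^2}\le36\,b^2r^{-3/2}. \label{beam}
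\end{equation}
For $r\ge2R$ it has $v>V/4$.

(d) In the original time orientation, and for either sign of $t$, all cloud particles in $r\ge K\sigma$ satisfy
\begin{equation}
\theta k/30\le v\le\theta k . \label{drift}
\end{equation}
Thus the beam always meets an expanding cloud.

The momenta are bounded by (b) and (c), so the solution exists as long as Eq.~\eq{H} holds. Suppose that it holds for all $t\ge0$. There is no matter in $r<b/4$ (Appendix~\ref{app:beam}), and Eq.~\eq{field} gives $-16M/b\le\mu\le0$, where $M$ is the total mass. Hence $\sigma\to\infty$, every cloud particle enters $D_1$, and every particle goes to infinity. By Eq.~\eq{Q}, $|\bm u|^2$ has a limit there, which is at most the value of $Q$ at any point of the final outward motion. Appendix~\ref{app:complete} shows that such a solution is future causally geodesically complete. It remains to choose $P$ so that Eq.~\eq{H} holds in both time directions and the beam arrives slowly.

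\section{The energy of collision between particles of the beam}

We now use the original time orientation. For a given beam particle, the subscripts $-$ and $+$ denote quantities on its ingoing ($t<0$) and outgoing ($t>0$) legs, regarded as functions of $r\in[1/2,2R]$. On both legs
\begin{equation}
\frac{d\ln\gamma_\pm}{dr}=-F_\pm . \label{dgamma}
\end{equation}

\subsection{The ingoing beam}

Assume that Eq.~\eq{H} holds toward the past, where it reads $v\le-V/3$. By (a) and (d),
\begin{equation}
F_-\ge\frac{m_-}{r(r-2m_-)}+4\pi rj_{\rm c}|v|-\frac{C\epsilon}{r},\qquad j_{\rm c}\ge0 . \label{Fminus}
\end{equation}
Equation \eq{D2} gives $m_-\ge0.4\,\delta r$ for $4\le r\le2R$. Hence $F_-\ge\delta/(3r)$ there, and $F_-\ge-C\epsilon/r$ for $r\le4$. Integrating inward from $2R$, we obtain
\begin{equation}
\gamma_-(r)\ge\tfrac12(R/r)^{\delta/3}. \label{gammalow}
\end{equation}
The beam keeps a narrow energy spread however large $R$ is. In Appendix~\ref{app:spread} we show that any two ingoing beam particles obey, at equal radii $r\in[1/2,2R]$,
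\begin{equation}
\Big|\ln\frac{\gamma_2+|w_2|}{\gamma_1+|w_1|}\Big|\le C_Vb . \label{spread}
\end{equation}

Let $S$ be the set of $P\ge1$ for which the solution exists for all $t\le0$ and every beam particle has $v\le-V/2$ in $1/2\le r\le2R$. Let $S_0\subset S$ be defined in the same way with the strict inequality. These sets have four properties.
\begin{itemize}
\item $S_0$ contains all large $P$. For such $P$, Eq.~\eq{beam} gives $|v|>V/2$ as long as Eq.~\eq{H} holds, so Eq.~\eq{H} never fails.
\item $S$ does not contain $P=1$, since for large $R$ Eq.~\eq{gammalow} would contradict $\gamma\le2P$.
\item $S$ is closed. The trajectories depend continuously on $P$ on compact time intervals (Appendix~\ref{app:complete}), and cross $r=1/2$ and $r=2R$ transversally. A limit of points of $S$ therefore obeys $v\le-V/2$ for as long as its solution exists. This implies Eq.~\eq{H}, and so existence for all $t\le0$.
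\item $S_0$ is open. By (c) the whole beam passes $r=2R$ within a finite time and does not return, so the same continuity applies.
\end{itemize}
Since $[1,\infty)$ is connected, $S\ne S_0$. We fix $P\in S\setminus S_0$.

For this $P$, some beam particle has $|v|=V/2$ at some radius $r_{\rm e}\in[1/2,2R]$. We have $\gamma+|w|=e^{|\eta|}\sqrt{1+L/r^2}$. Equations \eq{beam} and \eq{spread} then show that at $r_{\rm e}$ every beam particle has
\[
\gamma\le2,\qquad L/r^2\le Cb^2,\qquad |\eta|\le\artanh(V/2)+C_Vb .
\]
Applying Eq.~\eq{Q} backward in time, we see that its speed at past infinity is at most $V/2+C_Vb<V$. The cloud particles arrive with speeds at most $3k<V$. We also note that Eq.~\eq{beam} at $r_{\rm e}$ gives
\begin{equation}
P\le4(2R)^{1/4}. \label{Pbound}
\end{equation}

\subsection{The outgoing beam}

Assume that Eq.~\eq{H} holds on $0\le t<t_*$. The outgoing beam is faster than the cloud, so $p_{\rm c}-j_{\rm c}v\le0$ by Eq.~\eq{drift}, and
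\begin{equation}
F_+\le\frac{m_+}{r(r-2m_+)}+\frac{C\epsilon}{r}. \label{Fplus}
\end{equation}
The segment of constant $r$ between the two legs lies in $r\ge K\sigma$, where $j_{\rm c}\ge0$. Its proper duration is at most $4r/a$ by Eq.~\eq{time} below. Only the beam can increase $m$ along it, and hence $m_+\le m_-+C_V\epsilon r$. Subtracting Eq.~\eq{Fplus} from Eq.~\eq{Fminus}, we get
\begin{equation}
F_--F_+\ge\big(4\pi rj_{\rm c}|v|\big)_--\frac{C_V\epsilon}{r}. \label{diff}
\end{equation}
On the ingoing leg, Eqs.~\eq{eom2} and \eq{drift} give
\[
\frac{dm_-}{dr}=4\pi r^2\Big(\rho+\frac{j}{|v|}\Big)\le\frac{31}{\theta k}\,4\pi r^2j_{\rm c}+C_V\epsilon .
\]
With $\beta_0\equiv V\theta k/100$, it follows that
\[
F_--F_+\ge\frac{\beta_0}{r}\frac{dm_-}{dr}-\frac{C_V\epsilon}{r}.
\]
We integrate this by parts, and use $m_-(1/2)\le C\epsilon$ and $\gamma_+(1/2)=\gamma_-(1/2)[1+O(b)]$. The result is
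\begin{equation}
\ln\frac{\gamma_+(r)}{\gamma_-(r)}\ge\beta_0I(r)-C_V\epsilon\ln(4r)-Cb\ge\frac{\beta_0}{2}I(r)-Cb,\qquad
I(r)\equiv\int_{1/2}^r\frac{m_-}{x^2}\,dx . \label{gain}
\end{equation}
In the last step we used $I\ge0$, the bound $I(r)\ge0.4\,\delta\ln(r/4)$ for $r\ge4$, and the smallness of $\epsilon$.

Since $\gamma_-^{-2}\le1-V^2/4$, Eqs.~\eq{beam} and \eq{gain} imply $v_+^2\ge V^2/4-Cb>V^2/9$. Therefore Eq.~\eq{H} never fails toward the future either. This establishes (I) and (II).

\subsection{The energy of collision and ejection}

From Eq.~\eq{D2},
\begin{equation}
I(2R)\ge\int_4^R\frac{\delta(x-2)-C\theta^2\delta x}{x^2}\,dx\ge\Big(1-\frac\alpha4\Big)\delta\ln R-C . \label{I}
\end{equation}
By Eqs.~\eq{dgamma} and \eq{Fminus}, the Lorentz factor of each beam particle at $t=0$ obeys
\[
\ln\gamma\ge I(2R)-C\epsilon\ln(4R)-Cb\ge\Big(1-\frac{3\alpha}4\Big)\frac z2\ln R-C .
\]
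At a point where $f_{\rm b}>0$ and $w=0$, spherical symmetry implies that both $\bm u$ and $-\bm u$ are populated. Two such particles meet head on, with
\[
E_{\rm cm}^2=-m_0^2\,g_{\mu\nu}(u_1^\mu+u_2^\mu)(u_1^\nu+u_2^\nu)=4m_0^2\gamma^2 .
\]
For large $R$ this gives Eq.~\eq{main1}. Moreover, since $\gamma\ge P$ in the beam,
\[
m(0,2b)\ge\epsilon\int\psi(|\bm x|,\bm y)\,d^3x\,d^3y>0,
\]
and the right hand side depends on neither $P$ nor $R$. Thus the beam does not become a test field as the energy grows. This proves (III).

Next, Eqs.~\eq{gain} and \eq{I} give
\[
\ln\gamma_+(2R)\ge\frac{9}{64}\beta_0z\ln R-C .
\]
At $r=2R$ we have $L/r^2\le1$ by Eq.~\eq{Pbound}, so $\eta\ge\ln\gamma_+-1$. Hence each beam particle enters $D_3$ with $\Phi_{V/4}>\frac{9}{64}\beta_0z\ln R-C$. There are no cloud particles in $D_3$, and the minimum principle preserves this inequality for all later times. Since $\gamma\ge e^\eta/2$, we obtain Eq.~\eq{main2} for large $R$, with $\beta=\beta_0/8$. This proves (IV).

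\subsection{An upper bound}

We now show that a large ratio of radii is unavoidable for this kind of infall. Consider any solution of the form \eq{metric}, with any matter, such that $0\le m\le M$ and $2m/r\le z<1$. Let a causal geodesic move inward from $r_1$ to $r_2\le2M/z$. Assume that along it
\begin{equation}
j+\rho|v|\ge0,\qquad p+j|v|\le\vartheta\,(j+\rho|v|), \label{cond}
\end{equation}
with a constant $0\le\vartheta\le1$. For a radial light ray, the dominant energy condition implies Eq.~\eq{cond} with $\vartheta=1$. For collisionless matter, Eq.~\eq{cond} holds if the matter does not overtake the geodesic and has radial velocities at most $\vartheta$, because $p+j|v|=\langle\bar v(\bar v+|v|)\rangle$.

Along the geodesic $dm/dr\ge4\pi r^2(j+\rho|v|)$, and so
\[
F\le e^{2\lambda}\Big(\frac{m}{r^2}+\frac{\vartheta}{r}\frac{dm}{dr}\Big)
=\frac{(1+\vartheta)m}{r(r-2m)}+\vartheta\frac{d\lambda}{dr}.
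\]
We use $m\le zr/2$ for $r\le2M/z$, $m\le M$ beyond this radius, and $1\le e^{2\lambda}\le(1-z)^{-1}$. Integration gives
\begin{equation}
\frac{\gamma(r_2)}{\gamma(r_1)}\le(1-z)^{-3/2}\Big(\frac{2M}{zr_2}\Big)^{(1+\vartheta)z/[2(1-z)]}, \label{upper}
\end{equation}
where for a light ray $\gamma$ stands for the locally measured frequency. In our solutions $2M/z$ is of order $R$, and the beam attains its full energy at $r_2=1/2$. Thus the exponent in Eq.~\eq{main1} is optimal for infall through slowly moving matter in the limit of small $z$, $\alpha$ and $\vartheta$. For small $z$ and $\alpha$, even $\vartheta=1$ can raise it only by a factor of about two.

\section{Summary and discussion}

We have constructed regular spacetimes in which slow neutral particles come from infinity, collide with arbitrarily large center of mass energy, and return to infinity. A part of them leaves with arbitrarily large Lorentz factor. The solutions are complete in both time directions and satisfy the dominant and strong energy conditions. Since $\mu-\lambda$ is bounded below, an outgoing light ray reaches infinity from every event, and there is no black hole at any time.

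The conclusion of NKPJ therefore holds in a stronger form. Neither the charge, nor the thin shells, nor the proximity to an extreme horizon is needed. Each decade of radius contributes only a small blueshift, and the large energy is the product of these factors. The expansion of the cloud lets the beam retain a fixed fraction of the logarithm of each factor. This requires no ergoregion and no non-gravitational interaction.

The unit of length is arbitrary. If lengths are multiplied by $\Lambda$ and $f$ by $\Lambda^{-2}$, the Lorentz factors and $2m/r$ are unchanged, the number of particles is multiplied by $\Lambda$, and the curvature by $\Lambda^{-2}$. The continuum description can thus be made as accurate as desired.

The result is one of principle. By Eq.~\eq{main1}, protons reach the Planck energy at $R\sim10^{38/z}$, which is far from any astrophysical value, and Eq.~\eq{upper} shows that some such hierarchy is the price of small compactness. The beam has to be aimed and timed so that it reaches the center at the right moment, and it carries a small part of the total mass. The constant $\beta$ is very small, and we have not tried to optimize it. Finally, we have assumed spherical symmetry and treated the matter as transparent, so the outcome of an individual scattering above the Planck scale is not addressed.

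\appendix

\section{The cloud}
\label{app:cloud}

Here and in Appendix~\ref{app:beam} we assume Eq.~\eq{H} and argue by continuity in $t$. Let $r_0$ be the initial radius of a particle, and let $v_0=\theta k/4$. The following conditions hold strictly at $t=0$, and we show that they hold strictly for as long as they hold at all.
\begin{enumerate}
\item[(i)] $m\le2\delta r$.
\item[(ii)] Cloud particles have $|r-r_0|\le r_0/10$ and $|w|\le20\theta k$ until they enter $D_1$. They then stay in $D_1$, with $\Phi_{v_0}\ge\artanh v_0$.
\item[(iii)] Beam particles have $\gamma\le3P$ and $r\ge K\sigma$. For $r\ge2R$ they have $\Phi_{V/4}\ge\artanh(V/4)$.
\end{enumerate}

\subsection{The density and the elapsed time}

The beam has $f_{\rm b}\le\epsilon P^{-4}$, $L\le9b^2P^2$ and $|w|\le\gamma\le3P$. Hence $4\pi r^2\rho_{\rm b}\le C\epsilon$. At a point of $D_2$, condition (ii) and the constancy of $f$ along trajectories give $f_{\rm c}\le C\delta/(r^2\theta k^3)$, on a set of momenta of volume at most $C\theta k^3$. Therefore, in $D_2$,
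\begin{equation}
4\pi r^2\rho\le C\delta,\qquad |F|\le\frac{C\delta}{r},\qquad 0\le\mu'\le\frac{C\delta}{r}\le\frac1{2r}. \label{force}
\end{equation}
For $\sigma\le r\le r_*$ this implies $1\le e^{\mu(t,r)-\mu(t,\sigma)}\le(r_*/\sigma)^{1/2}$. We now use the equation for $\sigma$. Along any curve in $D_2$ which starts at $t=0$ and stays in $r\le r_*$,
\begin{equation}
\frac{\sigma(t)}{a}\le\int_0^te^\mu dt\le\frac2a\sqrt{r_*\sigma(t)} . \label{time}
\end{equation}

\subsection{The motion in $D_2$}

A cloud particle has $k^2r_0^2\le L\le4k^2r_0^2$, and $\gamma\le1.01$ in $D_2$. Since $\delta\ll k^2$, Eqs.~\eq{eom} and \eq{force} give
\begin{equation}
0.7\,\frac{k^2}{r_0}\le\frac{dw}{ds}\le6\,\frac{k^2}{r_0}. \label{acc}
\end{equation}
Equation \eq{time} with $r_*=1.1r_0$ gives $s\le2.2r_0/a$. Initially $|w|\le\theta k/10$. Hence $|w|\le13.3\,\theta k$ and $|r-r_0|\le44\theta^2r_0<r_0/10$, which improves the first part of (ii).

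If $r\ge K\sigma$, we have instead $s\le2.2r_0/(a\sqrt K)$, and $w$ has changed by at most $0.0132\,\theta k$. This proves Eq.~\eq{drift}.

\subsection{The motion in $D_1$}

When the particle reaches $D_1$, $\sigma=r\ge0.9r_0$. The lower bound in Eq.~\eq{time} gives $s\ge0.89r_0/a$, and then Eq.~\eq{acc} gives $w\ge\theta k/2$. At this moment
\[
\Phi_{v_0}\ge0.49\,\theta k-\frac{16\delta}{\theta k}>\artanh v_0,\qquad
Q\le(20\theta k)^2+\Big(\frac{2k}{0.9}\Big)^2<6k^2 .
\]
By Eq.~\eq{Q} we have $|\bm u|<3k<a$ afterwards, so the particle cannot return to the curve $r=\sigma$. The beam is absent from $D_1$. The minimum principle in $D_1$ now improves the rest of (ii), and proves (b).

\subsection{The mass function}

In $D_2$ we have $4\pi r^2|j|\le C\delta\theta k+C\epsilon$. We integrate $\dot m$ at fixed $r$ and use Eq.~\eq{time}. This gives $|m(t,r)-m(0,r)|\le C\theta^2\delta r$. The beam contributes at most $C\epsilon r$ to $m(0,r)$, and Eq.~\eq{D2} follows. In $D_1$ we have $j\ge0$, so $m(t,r)$ is at most its value at the time when $\sigma$ passed $r$. Thus $m\le(1+C\theta^2)\delta r$ everywhere, which improves (i) and proves (a).

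\section{The beam}
\label{app:beam}

\subsection{The motion in $r\le1/2$}

By (ii) there is no cloud in $r<0.9$. A beam particle has $r\ge\sqrt L/\gamma\ge b/4$. Hence $F$, $\lambda$ and $\mu(t,r)-\mu(t,1/2)$ are $O(\epsilon/b)$ in $r<0.9$. In the variables $r$, $w/P$ and $L/P^2$, Eq.~\eq{eom} differs from the flat equation by $O(\epsilon/b)$, and the flat equation has a Lipschitz constant depending only on $b$. For small $\epsilon$, each particle therefore follows its flat trajectory to within $b^2$ in $r$, $w/P$ and $v$ until it leaves $r\le1/2$. This holds uniformly in $P\ge1$.

The flat trajectory is a straight line with speed at least $1/\sqrt2$. Because $|w|\le|\bm u|/2$ initially, it obeys $r\ge\max(0.86\,b,\,0.6\,s)$. The true trajectory thus has $r\ge s/2$, whereas $K\sigma\le1.01Kas<s/2$ for $s>0$. Put $\gamma_P=\sqrt{1+P^2}$. The particle crosses $r=1/2$ with
\begin{equation}
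\frac{\gamma}{\gamma_P}=1+O(b),\qquad \frac wP=1+O(b),\qquad
\int_0^te^{\mu(t,1/2)}dt=\frac{\gamma_P}{2P}+O(b). \label{exit}
\end{equation}
In particular $v>1/2$ there.

\subsection{The motion in $r\ge1/2$}

By Eq.~\eq{H} and (iii) the particle moves outward with $v\ge V/4$. Equation \eq{Q} gives $\gamma^2\le1+e^{2\lambda}Q<4P^2$. Since $\mu$ increases with $r$,
\[
\frac{d}{dt}(r-K\sigma)\ge e^{\mu(t,r)}\Big(e^{-\lambda}\frac V4-\frac V5\Big)>0 .
\]
By Eq.~\eq{force}, $|d\ln\gamma/dr|\le1/(4r)$, and Eq.~\eq{beam} follows.

Cloud particles in $D_2$ have $r\le1.1(R+1)<2R$. The only particles on the boundary of $D_3$ are therefore beam particles at $r=2R$. They have
\[
\Phi_{V/4}\ge\artanh(V/3)-16\delta/V>\artanh(V/4).
\]
The minimum principle in $D_3$ completes the improvement of (iii). This closes the continuity argument and proves (c).

\subsection{The spread of the energy}
\label{app:spread}

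We prove Eq.~\eq{spread}. We reverse time, so that the two particles move outward along $t=t_1(r)$ and $t=t_2(r)$, with $v_i\ge V/3$. The region between them lies in $D_2$. The variable $G=\gamma+w$ was used together with Eq.~\eq{tangential} in Ref.~\cite{And10}. By Eqs.~\eq{eom} and \eq{eom2} it obeys
\[
\frac{d\ln G}{dr}=-\frac{\mu'}{v}-e^{\lambda-\mu}\dot\lambda+\frac{L}{r^3\gamma Gv}.
\]
The last term is at most $C_Vb^2r^{-5/2}$, by Eq.~\eq{beam}. Define
\[
\Delta=\int_{t_1}^{t_2}e^\mu dt,\qquad y=\frac{|\Delta|}{r},\qquad
Z=\ln\frac{G_2}{G_1}+\int_{t_1}^{t_2}e^{\mu-\lambda}\mu'\,dt,
\]
where the integrals are taken at fixed $r$. Using $dt_i/dr=e^{\lambda-\mu}/v_i$ and Eq.~\eq{tangential}, we find
\[
\frac{dZ}{dr}=\int_{t_1}^{t_2}e^{\mu+\lambda}{\cal K}\,dt+\Big[\frac{L}{r^3\gamma Gv}\Big]_1^2,\qquad
\frac{d\Delta}{dr}=\Big[\frac{e^\lambda}{v}\Big]_1^2+\int_{t_1}^{t_2}e^\mu\mu'\,dt .
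\]
In $D_2$, the quantities $r^2|{\cal K}|$, $r\mu'$ and $re^{-\mu}|\dot\lambda|$ are at most $C\delta$. Hence, with a numerical constant $C_1$,
\begin{gather}
\Big|\ln\frac{G_2}{G_1}\Big|\le|Z|+C_1\delta y,\qquad
\Big|\frac{dZ}{dr}\Big|\le\frac{C_1\delta y}{r}+C_Vb^2r^{-5/2}, \label{Z}\\
\Big|\frac{d\Delta}{dr}\Big|\le C_V\delta y+C_V|v_2-v_1| . \nonumber
\end{gather}
The velocity is $v=(G^2-\kappa)/(G^2+\kappa)$ with $\kappa=1+L/r^2$. Its derivative with respect to $\kappa$ is at most $2/G^2$ in magnitude. At $\kappa=1$, its derivative with respect to $\ln G$ is at most $4/G^2$. Since $G\ge\gamma$, Eqs.~\eq{beam} and \eq{gammalow} give
\[
|v_2-v_1|\le Ch\Big|\ln\frac{G_2}{G_1}\Big|+Cb^2r^{-3/2},\qquad h\equiv(r/R)^{2\delta/3}\le2 .
\]
For small $\delta$ it follows that, almost everywhere,
\[
\frac{dy}{dr}\le-\frac{y}{2r}+C_V\Big(\frac{h|Z|}{r}+b^2r^{-5/2}\Big).
\]
Together with Eq.~\eq{Z}, this shows that $W=|Z|+2C_1\delta y$ satisfies
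\[
\frac{dW}{dr}\le C_V\frac{\delta h}{r}W+C_Vb^2r^{-5/2}.
\]
Equation \eq{exit} gives $W(1/2)=O(b)$, and $\int_0^{2R}\delta h\,dr/r\le2$ independently of $R$. Gronwall's inequality yields $W\le C_Vb$. By Eq.~\eq{Z}, this proves Eq.~\eq{spread}.

\section{Continuous dependence and geodesic completeness}
\label{app:complete}

\subsection{Dependence on $P$}

This is the standard argument (cf.\ Ref.~\cite{RR}). Let $\bar f$ be the solution for some $\bar P$ on a compact time interval. Since $L$ is bounded away from zero, its support has a compact neighborhood ${\cal N}$ in $\{r>0\}$. Let $X[f]$ be the vector field $(dr/dt,dw/dt)$ of Eq.~\eq{eom}. It is built from $m$, $\mu$, $p$ and $j$. For $f$ supported in ${\cal N}$ and close to $\bar f$, we therefore have $|X[f]-X[\bar f]|\le A\|f-\bar f\|_\infty$ on ${\cal N}$, with some constant $A$. Moreover
\[
(\partial_t+X[f]\cdot\nabla)(f-\bar f)=-(X[f]-X[\bar f])\cdot\nabla\bar f .
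\]
By Gronwall's inequality, $\|f-\bar f\|_\infty$ is bounded by a multiple of its initial value, which tends to zero as $P\to\bar P$. Since $X[\bar f]$ is Lipschitz, the trajectories, labeled by their initial $r$ and $\bm u/P$, converge uniformly. For $P$ near $\bar P$ they remain in the interior of ${\cal N}$, and the solution exists on the whole interval.

\subsection{Completeness}

Suppose that Eq.~\eq{H} holds for all $t\ge0$. By (b), (c) and the lower bound on $\mu$, there are $T$, $r_T>0$ and $c_T>0$ such that for $t\ge T$ all the matter moves outward and lies in $r\ge r_T+c_T(t-T)$. The interior of this region is flat.

Consider any causal geodesic. For a null geodesic put $\gamma^2=w^2+L/r^2$; Eq.~\eq{eom}, the equations for $\gamma$ and $m$ in \eq{eom2}, and Eq.~\eq{Q} remain valid. On bounded time intervals $F$ is bounded, so the geodesic extends to all $t$. Let $t\ge T$. While $v\ge0$, $Q$ does not increase, and $\gamma$ grows at most by a factor $\sqrt2$. While $v\le0$, the inequalities $p\le\rho$ and $j\ge0$ give
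\[
\frac{d}{ds}(\ln\gamma+\lambda)=e^{2\lambda}\Big\{\frac{2|v|m}{r^2}+4\pi r\big[|v|(p-\rho)-(1-v^2)j\big]\Big\}
\le\frac{4M}{[r_T+c_T(t-T)]^2}.
\]
Since $ds\le dt$, the right hand side is integrable, and $\gamma$ again grows at most by a fixed factor.

At an event with $v=0$ and $r\ge r_T$ we have $\gamma^2\le1+L/r_T^2$. In $r<r_T$ the geodesic is a straight line. Hence, after the last such event (or after $T$, if there is none), it has at most one ingoing part followed by one outgoing part. Therefore $\gamma$ is bounded for all $t\ge T$. The affine parameter $\int e^\mu dt/\gamma$ then diverges, and the geodesic is future complete. Time reversal gives past completeness.

\end{document}
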